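\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[breaklinks]{hyperref}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\newcommand{\mf}{\mathfrak m}
\newcommand{\Norm}{\mathrm N}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
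\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}

\title[Selmer groups of twists over totally real fields]{Selmer groups of twists of elliptic curves with a torsion point over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field, $\ell$ an odd prime, and $E/F$ an elliptic curve with a rational point of order $\ell$. With no further hypothesis, we prove that $\gg\sqrt X/\log X$ quadratic twists of discriminant norm below $X$ have trivial $\ell$-Selmer group. For $\ell\ge5$ we also give a local formula for the least Selmer dimension that occurs infinitely often among totally negative twists, and prove the same lower bound for the twists attaining it. This replaces the hypotheses of Beckwith and Ho\`ang, including their non-vanishing condition, by a criterion that is necessary and sufficient. The proof realizes products of class numbers and regulators as coefficients of theta series modulo $\ell$.
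\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real number field $F$ of degree $g$ and an elliptic curve $E:y^2=x^3+Ax+B$ over $F$. Each class $d\in F^\times/(F^\times)^2$ gives a twist
\[
E^d:\ y^2=x^3+Ad^2x+Bd^3 .
\]
We order the twists by the norm $\Norm(d)$ of the discriminant of $F(\sqrt d)/F$. Ranks in such families are the subject of Goldfeld's conjecture, and much is known about them through Smith's work on $2$-power Selmer groups \cite{Smith}. For an odd prime $\ell$, the exact sequence
\[
0\to E^d(F)/\ell E^d(F)\to\Sel_\ell(E^d,F)\to\Sha(E^d/F)[\ell]\to0
\]
shows that the vanishing of $\Sel_\ell$ says more than rank zero. We call a set of square classes \emph{abundant} if it has $\gg\sqrt X/\log X$ elements with $\Norm(d)<X$ for all large $X$.

Suppose that $E(F)$ contains a point $P$ of order $\ell$. Over $\QQ$, James and Ono \cite{JO} studied the vanishing of $\Sel_\ell(E^d,\QQ)$ through class numbers of imaginary quadratic fields, using the method of Kohnen and Ono \cite{KO}; see also Wiles \cite{Wiles}. For $\ell=3$ there are results of positive density \cite{BKLS}. For $\ell\ge5$ and $g\ge2$, Beckwith and Ho\`ang \cite[Theorem~4.1]{BH}, building on Takai \cite{Takai}, found $\gg X^{1/(2g)}/\log X$ totally negative $d$ with $\Sel_\ell(E^d,F)=0$. They assume that $F/\QQ$ is Galois, that $\ell\nmid h(F)$, that $[F(\zeta_\ell):F]\ge2g$, and that $P$ avoids the kernel of reduction above $\ell$. They also require congruences at the bad primes and the non-vanishing modulo $\ell$ of a sum of class numbers. Ho\`ang \cite{Hoang} has since raised the bound to $\sqrt X/\log X$ and dropped the condition on $[F(\zeta_\ell):F]$. His theorem keeps the other hypotheses, with a more flexible non-vanishing condition.

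We show that no hypothesis is needed.

\begin{theorem}\label{thm:A}
Let $F$ be a totally real field, $\ell$ an odd prime, and $E/F$ an elliptic curve with an $F$-rational point of order $\ell$. Then
\[
\#\{d\in F^\times/(F^\times)^2:\ \Norm(d)<X,\ \Sel_\ell(E^d,F)=0\}\gg_{F,E,\ell}\frac{\sqrt X}{\log X}.
\]
\end{theorem}

These twists cannot always be taken totally negative, and we determine when they can. Let $\phi:E\to E'=E/\langle P\rangle$ be the quotient map. For a place $v$ and $d\in F_v^\times$, consider $\phi_d:E^d(F_v)\to E'^d(F_v)$ and put
\[
t_v(d)=\dim_{\FF_\ell}\coker\phi_d-\dim_{\FF_\ell}\ker\phi_d,
\qquad
\rho(E,P)=\sum_{v\nmid\infty}\ \min_{d\in F_v^\times}t_v(d).
\]
Thus $\ell^{t_v(d)}$ is the local Selmer ratio used in \cite{BKLS}. Only the places above $\ell$ and the places of bad reduction contribute to $\rho(E,P)$.

\begin{theorem}\label{thm:B}
In the situation of Theorem~\ref{thm:A}, let $\ell\ge5$. Every totally negative $d$ with $F(\sqrt d)\ne F(\zeta_\ell)$ satisfies
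\[
\dim_{\FF_\ell}\Sel_\ell(E^d,F)\ge\max\{0,\rho(E,P)\},
\]
and equality holds for an abundant set of totally negative $d$. If $P$ lies outside the kernel of reduction at every prime above $\ell$, in the sense of \cite[\S3.1]{BH}, then $\rho(E,P)\le0$.
\end{theorem}

In particular, the Selmer theorems of \cite{BH} and \cite{Hoang} quoted above hold under the hypothesis on the kernel of reduction alone. That hypothesis cannot simply be omitted, but it is not necessary either.

\begin{example}\label{ex:intro}
Let $F=\QQ(\sqrt5)$, $\eta=(1+\sqrt5)/2$, $\ell=5$, and
\[
E:\ y^2+(1-b)xy-by=x^3-bx^2,\qquad P=(0,0).
\]
For $b=-\eta^{55}$, every totally negative $d$ with $F(\sqrt d)\neq\QQ(\zeta_5)$ has $\dim\Sel_5(E^d,F)\ge2$. For $b=-251\eta^{55}$, the totally negative $d$ with $\Sel_5(E^d,F)=0$ are abundant. In both cases $P$ lies in the kernel of reduction at $\sqrt5$.
\end{example}

One expects these sets of twists to have positive density. We do not prove this: our lower bound has the same order as those of \cite{KO,Hoang}.

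Both theorems follow from Theorem~\ref{thm:char}, which concerns quadratic characters with arbitrary signature and arbitrary local Selmer conditions. Its proof has three parts.

The first is a Sturm bound for theta series of cycles with coefficients modulo $\ell$. With complex coefficients such series are modular by Kudla and Millson \cite{KM}, but our cycles need not lift to characteristic zero. We therefore reduce them directly to products of weight one Eisenstein series. This follows the treatment of modular symbols in \cite{BG,Xu,Bra}, and the auxiliary theta factor is in the spirit of \cite{Zw}.

The second part constructs cycles whose coefficients are a class number times a regulator modulo $\ell$. Regulators arise as cup products, much as in Spiess \cite{Spiess}. The closest earlier result is due to Lecouturier and Maire \cite{LM}, who treat real quadratic fields with one tame regulator. In general they assume that one suitable field exists. Theorem~\ref{thm:char} supplies such a field.

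The third part produces the first nonzero coefficient. Following Mazur and Rubin \cite{MR}, we shrink a Selmer group by imposing a ramified condition at an auxiliary prime $\qf$. This raises the level of the theta series. If the original Selmer groups were all nonzero, however, the coefficients with $\qf$ in the denominator would vanish at every cusp considered. A finite list of fields independent of $\qf$ would then have to supply a nonzero coefficient, and we can choose $\qf$ so that none does.

Section~\ref{sec:theta} carries out the first part and Section~\ref{sec:char} the other two. Section~\ref{sec:ec} computes the numbers $t_v$. The main theorem is proved in Section~\ref{sec:main}, and Example~\ref{ex:intro} is checked in Section~\ref{sec:ex}.

\section{Theta series modulo \texorpdfstring{$\ell$}{l}}\label{sec:theta}

\subsection{Background}
Let $\Lambda\subset\mathbb C$ be the localization of the ring of algebraic integers at a prime above $\ell$, and let $k$ be its residue field. For a series in $\bq$ over $\Lambda$ or $k$, let $\ord$ denote the least exponent whose coefficient is nonzero in $k$, or $\infty$ if there is none.

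Let $(W,Q)$ be a nondegenerate quadratic space over $\QQ$ with $r$ negative directions, and put $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. A \emph{Schwartz function} on $W$ is a function supported on a lattice and periodic under a lattice. The group $\Gamma(4)\subset\SL_2(\ZZ)$ acts on these functions by the Weil representation $\omega$, which commutes with the orthogonal group and respects orthogonal sums. We use three classical facts.

\begin{enumerate}[label=\textup{(M\arabic*)}]
\item Suppose that $\dim W$ is even, and that $W$ is the orthogonal sum of a positive definite space and $r$ hyperbolic planes, with isotropic bases $e_j,f_j$ satisfying $\langle e_j,f_j\rangle=1$. There is a linear map $\vartheta$ from Schwartz functions to holomorphic modular forms of weight $\frac12\dim W$ such that $\vartheta(\omega(\gamma)\Phi)=\vartheta(\Phi)|\gamma^{-1}$. If $\Phi$ vanishes on all $e_j^\perp$ and $f_j^\perp$, then
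\[
\vartheta(\Phi)=\sum_{x}\Phi(x)\prod_{j=1}^r\frac{\sgn\langle x,e_j\rangle+\sgn\langle x,f_j\rangle}{2}\ \bq^{Q(x)} .
\]
This map is the tensor product of a definite theta series with $r$ copies of Hecke's Eisenstein series of weight one \cite{Hecke}. The latter is $\sum_{ab>0}\sgn(a)\varphi(a,b)\bq^{ab}$ plus a constant that depends only on the restriction of $\varphi$ to $ab=0$.
\item Let $H$ be a form of integral weight on $\Gamma(M)$ with coefficients in $\Lambda$, and let $\ell^e\,\|\,M$. For $\gamma\in\Gamma(\ell^e)$, the form $H|\gamma$ has coefficients in $\Lambda$, and its reduction is nonzero if that of $H$ is \cite[VII.3.12]{DR}.
\item If such an $H$ has weight $w$ and nonzero reduction, then $\ord H\le w\,[\SL_2(\ZZ):\Gamma(M)]/12$ \cite{Sturm}.
\end{enumerate}

Let $4\ell\mid N$ and $(m,N)=1$. Consider the $\Lambda$-valued Schwartz functions fixed by $\Gamma(Nm)$. The group $\Gamma(N)$ acts on them through $\SL_2(\ZZ/m)$, by the local Weil representations at the primes dividing $m$. These preserve integrality because $\ell\nmid m$. Let $\cS$ be the space of reductions of these functions to $k$.

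Let a subgroup $\Pi\subset O(W)$ act on a contractible space $\cH$. Suppose we are given continuous equivariant maps $c_1,\dots,c_r:\cH\to W_\RR$ that span a negative definite $r$-plane at every point. For $x\in W$ define
\[
s_x:\cH\to\RR^r,\qquad s_x(z)=(\langle x,c_j(z)\rangle)_j .
\]
Fix a singular cocycle $\tau$ representing a generator of $H^r(\RR^r,\RR^r\smallsetminus0;\ZZ)$. For a singular $r$-simplex $\delta$ in $\cH$ and $\varphi\in\cS$, put
\begin{equation}\label{eq:Theta}
\Theta(\delta\otimes\varphi)=\sum_{x\in W}\varphi(x)\,\tau(s_x\circ\delta)\,\bq^{Q(x)} .
\end{equation}
A contributing vector $x$ is orthogonal to a member of a compact family of negative $r$-planes. So the exponents are nonnegative and each occurs finitely often. The map $\Theta$ is $\Pi$-invariant and kills boundaries. It therefore defines a series $\Theta(c)$ for every $c\in H_r(\Pi,\cS)$, through the natural map from $H_r(\Pi,\cS)$ to the homology of $(C_*(\cH)\otimes\cS)_\Pi$.

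\subsection{Isotropic vectors}
Let $W'$ be a nondegenerate rational quadratic space of Witt index $r$, and let $W\subset W'$ be any subspace. Let $\cI$ be the simplicial complex of finite sets of pairwise orthogonal isotropic vectors in $W'\smallsetminus W$. An \emph{octahedron} is a join $\{e_1,f_1\}*\dots*\{e_r,f_r\}$ in $\cI$ with $\langle e_j,f_j\rangle=1$. The following is a variant of the Solomon--Tits theorem.

\begin{lemma}\label{lem:ST}
If $W$ has codimension greater than $2r$, then $\widetilde H_j(\cI)=0$ for $j\ne r-1$, and $\widetilde H_{r-1}(\cI)$ is generated by octahedra.
\end{lemma}

\begin{proof}
Let $\cB(W',W)$ be the poset of totally isotropic subspaces not contained in $W$. Taking spans identifies the homology of $\cI$ with that of $\cB(W',W)$, by Quillen's fibre lemma, since the vertices lying in a given member form a full simplex. We use induction on $r$. For $r=0$ the complex is empty and the assertion is clear.

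For an isotropic $f\notin W$, let $\cB_f$ consist of those $U$ with $U\cap f^\perp\not\subset W$. It is contractible, because
\[
U\supset U\cap f^\perp\subset(U\cap f^\perp)+\QQ f\supset\QQ f .
\]
Form $\cB_f^+$ by adding the isotropic lines $\QQ e\not\subset W$ with $\langle e,f\rangle=1$. The map $U\mapsto U\cap f^\perp$ identifies the link of $\QQ e$ with $\cB(W_e,W\cap W_e)$, where $W_e=\{e,f\}^\perp$. Hence
\[
\widetilde H_j(\cB_f^+)=\bigoplus_e\widetilde H_{j-1}\bigl(\cB(W_e,W\cap W_e)\bigr),
\]
each summand being embedded by the join with $\{e,f\}$. The inductive hypothesis applies to $W_e$, so the assertion holds for $\cB_f^+$.

It remains to put any finite subset of $\cB(W',W)$ in some $\cB_f^+$. If $U\notin\cB_f^+$, then $U\cap W$ is nonzero and orthogonal to $f$. So $f$ need only avoid finitely many proper subspaces. This is possible because $W'$ is isotropic of dimension at least $3$.
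\end{proof}

\subsection{A Sturm bound}

\begin{proposition}\label{prop:sturm}
There is a constant $C$, depending only on $W$ and $N$, such that for every $m$ prime to $N$ and every $c\in H_r(\Pi,\cS)$ with $\Theta(c)\ne0$,
\[
\frac1{\#\SL_2(\ZZ/m)}\sum_{\sigma\in\SL_2(\ZZ/m)}\ord\Theta(\sigma c)\le C .
\]
\end{proposition}

\begin{proof}
Let $W'=W\oplus\QQ^n$, with the sum of squares on $\QQ^n$, where $n\ge2r+4$ is fixed and $\dim W'$ is even. By Meyer's theorem $W'$ has Witt index $r$. Let $\Pi$ act trivially on $\QQ^n$; it then acts on $\cI$.

\emph{Extension to a cone.} Let $\cC$ be the cone over $\cI$. Its points are the families $t=(t_e)$ of nonnegative numbers supported on a simplex and satisfying $|t|=\sum t_e\le1$. For $x\in W'$ put
\[
y=\sum_e t_e\sgn\langle x,e\rangle\,e,\qquad
s_x(z,t)=\bigl(\langle(1-|t|)x-y,\ c_j(z)\rangle\bigr)_j ,
\]
with $\sgn0=0$. This is an equivariant family of maps $\cH\times\cC\to\RR^r$.

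A singular simplex $\delta$ in $\cH\times\cC$ involves finitely many vertices $e$. Call $(\delta,\Phi)$ \emph{separated} if the Schwartz function $\Phi$ on $W'$ vanishes on $e^\perp$ for each of them. In that case $|\langle x,e\rangle|\ge\epsilon$ on the support of $\Phi$ for some $\epsilon>0$. So on $\delta$ we have $Q(y)=0$ and $\langle x,y\rangle\ge\epsilon|t|$.

Suppose that $s_x$ vanishes at a point $(z,t)$ of $\delta$. Then $(1-|t|)x-y$ lies in the positive definite complement of the $c_j(z)$. This excludes $|t|=1$. Putting $x'=x-y/(1-|t|)$, we get
\[
0\le Q(x')\le Q(x)-\epsilon|t|/(1-|t|).
\]
A bound on $Q(x)$ therefore bounds $x'$ and $y/(1-|t|)$, and hence $x$. So \eqref{eq:Theta} defines a series $\Theta'(\delta\otimes\Phi)$ for separated pairs. On such pairs $\Theta'$ is $\Pi$-invariant, and it kills boundaries and chains in $\cH\times\cI$.

Let $\delta$ be the chain given by a point of $\cH$ times the cone over an octahedron. Then $\tau(s_x\circ\delta)$ is the degree of $s_x$ on the octahedron. To compute it we may deform $(c_j)$, through frames of negative $r$-planes in $W'_\RR$, to $(\pm(e_j-f_j))$. The map becomes a join of $r$ maps of $0$-spheres. Its degree is the product in (M1), up to a sign independent of $x$. Thus $\Theta'(\delta\otimes\Phi)=\pm\vartheta(\Phi)$.

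\emph{Reduction to octahedra.} Let $D_*$ be the chain complex of the pair $(\cH\times\cC,\cH\times\cI)$. By Lemma~\ref{lem:ST}, its hyperhomology satisfies
\[
H_r(\Pi,D_*\otimes\cS)=(\widetilde H_{r-1}(\cI)\otimes\cS)_\Pi .
\]
Represent $c$ by a chain $c_0$ in $\cH\times\{0\}$. We obtain a finite identity
\begin{equation}\label{eq:oct}
c_0=\sum_i\delta_i\otimes\varphi_i+\partial b+b'+\sum_j(\pi_j-1)b_j ,
\end{equation}
where the $\delta_i$ are cones over octahedra, $b'$ lies in $\cH\times\cI$, and $\pi_j\in\Pi$. Lift each function occurring here to a $\Lambda$-valued function fixed by $\Gamma(Nm)$.

\emph{Separation.} The finitely many vertices $e$ occurring in \eqref{eq:oct} lie outside $W$. Choose $u\in\ZZ^n$ orthogonal to none of them. Then choose a prime $w\nmid Nm$ so large that each $\langle u,e\rangle$ is a $w$-adic unit, and that each $e$ pairs $w$-integrally with $\ZZ^n$ and with the supports of all $\Gamma(N)$-translates of our lifts.

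Let $\varphi^\circ$ be the characteristic function of $u/w+\ZZ^n$, which is fixed by $\Gamma(4w^2)$. Let $\gamma\in\Gamma(N)$ have lower right entry $d_\gamma$. By the transformation law for theta characteristics, $\omega(\gamma)\varphi^\circ$ is supported on $d_\gamma u/w+\ZZ^n$, and its values there are roots of unity. Let $\theta_\gamma$ be its theta series.

Suppose that $w\nmid d_\gamma$. Apply $\omega(\gamma)$ to \eqref{eq:oct} and tensor with $\omega(\gamma)\varphi^\circ$. Every resulting pair is separated, since $\langle x,e\rangle$ has $w$-adic valuation $-1$ on the supports. Applying $\Theta'$ gives
\begin{equation}\label{eq:H}
H|\gamma^{-1}\equiv\Theta(\gamma c)\,\theta_\gamma,
\qquad\text{where }H=\sum_i\pm\vartheta_i(\varphi_i\otimes\varphi^\circ)
\end{equation}
and $\vartheta_i$ is the map (M1) for the $i$th octahedron.

\emph{Conclusion.} The form $H$ has weight $\frac12\dim W'$, level $\Gamma(Nmw^2)$, and coefficients in $\Lambda$. Its reduction is nonzero, because $\theta_1$ has leading coefficient $1$. By (M2), all $H|\gamma^{-1}$ with $\gamma\in\Gamma(N)$ are integral with nonzero reduction. Their product over $\Gamma(N)/\Gamma(Nmw^2)$ has level $\Gamma(N)$. By (M3), the mean of their orders is at most $\dim W'\,[\SL_2(\ZZ):\Gamma(N)]/24$.

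All these orders are nonnegative. Moreover, \eqref{eq:H} gives $\ord\Theta(\gamma c)\le\ord H|\gamma^{-1}$ for a proportion $w/(w+1)$ of the $\gamma$ above each element of $\SL_2(\ZZ/m)$. So twice the preceding bound serves as $C$.
\end{proof}

\section{Quadratic characters}\label{sec:char}

\subsection{Background}
Let $\chi_d$ be the quadratic character attached to $d$, viewed as a Galois module of dimension one over $\FF_\ell$. Let $\varepsilon$ be the cyclotomic character modulo $\ell$, and write $h^0$ for $\dim H^0$.

A \emph{datum} $\cD$ consists of a finite set $S$ of places containing those above $2\ell\infty$ and, for each $v\in S$, a class $d_v\in F_v^\times/(F_v^\times)^2$ and a subspace $\cL_v\subset H^1(F_v,\chi_{d_v})$. Its \emph{index} is
\[
\iota(\cD)=\sum_{v\in S}\dim\cL_v-\#\{v\in S:d_v=1\}.
\]
A class $d$ has \emph{type} $\cD$ if it localizes to every $d_v$. For such $d$, let $\Sel_\cD(d)\subset H^1(F,\chi_d)$ consist of the classes that are unramified outside $S$ and lie in $\cL_v$ for $v\in S$. The annihilators of these local conditions define $\Sel_\cD^*(d)\subset H^1(F,\varepsilon\chi_d)$. By \cite[(8.7.9)]{NSW},
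\begin{equation}\label{eq:GW}
\dim\Sel_\cD(d)-\dim\Sel_\cD^*(d)=\iota(\cD)\qquad\text{if }\chi_d\ne1,\varepsilon .
\end{equation}
We may \emph{enlarge} $S$ by a place $v$, with any $d_v$ and the unramified condition. This changes neither the index nor the Selmer groups of the remaining $d$.

\begin{theorem}\label{thm:char}
For every datum $\cD$, the classes $d$ of type $\cD$ with $\dim\Sel_\cD(d)=\max\{0,\iota(\cD)\}$ are abundant.
\end{theorem}

The proof occupies this section. Call $\cD$ \emph{balanced} if $\iota(\cD)=0$ and $S$ contains two finite places $v_1,v_2$ of norm $\equiv1\pmod\ell$ with $d_{v_i}\ne1$. For $d$ of such a type, $K=F(\sqrt d)$ is not contained in $F(\zeta_\ell)$.

Let $T$ be the torus with $T(F)=K^\times/F^\times$, and let $T_v^0$ be the maximal compact subgroup of $T_v=T(F_v)$. Class field theory identifies $H^1(F_v,\chi_d)$ with $\Hom(T_v,\FF_\ell)$, the unramified classes being those trivial on $T_v^0$. Likewise $H^1(F,\chi_d)$ is the group of continuous homomorphisms $T(\bA)/T(F)\to\FF_\ell$.

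Let $T^+\subset T(F)$ consist of the elements of totally positive norm, and let $\bA^S$ denote the adeles outside $S$. Put
\[
T^0=\prod_{v\notin S}T_v^0,\qquad
h_S=\#\bigl(T^+\backslash T(\bA^S)/T^0\bigr),\qquad
\cE_S=T^+\cap T^0 .
\]
The group $\cE_S$ has no $\ell$-torsion. By Dirichlet's theorem its rank $a$ is the number of split places in $S$. Let $u_1,\dots,u_a$ be a basis modulo torsion. Since the index is zero, $\bigoplus_v\cL_v$ has a basis $\lambda_1,\dots,\lambda_a$.

\begin{lemma}\label{lem:reg}
For balanced $\cD$, we have $\Sel_\cD(d)=0$ if and only if $h_S\det(\lambda_i(u_j))\neq0$ in $\FF_\ell$.
\end{lemma}

\begin{proof}
If $\ell\mid h_S$, there is a nonzero Selmer class that is trivial at all places of $S$. If $\ell\nmid h_S$, localization identifies $\Sel_\cD(d)$ with the elements of $\bigoplus_v\cL_v$ that vanish on $\cE_S$.
\end{proof}

\subsection{Quaternionic preliminaries}\label{ss:quat}
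Fix a balanced $\cD$ and an element $d_0\in F^\times$ of type $\cD$. Enlarge $S$ so that it contains the primes dividing the different of $F$ and $d_0$ is a unit outside $S$.

Let $B$ be the quaternion algebra ramified exactly at the real places where $d_0<0$, at $v_1$, and at $v_2$ if parity requires it. Let $V$ be its trace zero part, and let $G=B^\times/F^\times$ act on $V$ by conjugation. There is an $x_0\in V$ with $x_0^2=d_0$. We apply Section~\ref{sec:theta} to
\[
W=V,\qquad Q(x)=\Tr_{F/\QQ}(x^2/d_0).
\]
Here $r$ is the number of real places with $d_0>0$. Let $\cH$ be the product, over these places, of one sheet of the hyperboloid $z^2=-1$ in $V_v$. The maps $c_j$ are the projections.

Let $\Pi\subset G(F)$ consist of the elements of totally positive reduced norm. It has no element of order $\ell$, since such an element would embed $F(\zeta_\ell)$ in $B$, whereas $v_1$ splits in $F(\zeta_\ell)$.

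Let $x\neq0$ and $\xi=x^2/d_0$. The zero set of $s_x$ is empty unless $\xi$ is totally positive. In that case it is a transversally cut product $A_{x,\infty}$ of $r$ geodesics. By the Skolem--Noether theorem and weak approximation in $F(x)$, the group $\Pi$ is then transitive on the vectors with the same square as $x$. The stabilizer of $x$ is the group $T^+$ attached to $K=F(x)$.

We need some notation for equivariant cycles. Let a group $J$ act on a locally finite product $Y$ of trees and discrete sets. A \emph{coefficient system} $M$ assigns equivariantly to each cell $\nu$ a finite-dimensional space $M_\nu$ of $k$-valued functions, with $M_\nu\subset M_{\nu'}$ when $\nu'$ is a face of $\nu$. Let $C_*(Y,M)$ be the complex of all cellular chains, finite or not, and put
\[
\HH_j(J;Y,M)=H^{-j}\bigl(J,C_*(Y,M)\bigr).
\]
This is hypercohomology of the abstract group $J$, and $j$ may be negative. These groups admit restriction, exterior products, and cup products with $H^*(J,k)$.

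Evaluating a class $\kappa$ at a vector $x$ gives a class $\kappa(x)$ for the stabilizer of $x$, with constant coefficients. It lives on any stable subcomplex outside which evaluation at $x$ is zero. If $Y$ is properly homotopy equivalent to a flat $A$ of dimension $s$ whose orientation $J$ preserves, then $C_*(Y,k)$ has homology only in degree $s$, and
\begin{equation}\label{eq:flat}
\HH_j(J;Y,k)=H^{s-j}(J,k)\cup[A].
\end{equation}

\subsection{The class at $S$}
A subscript $S$ on a local object denotes the product over the finite places of $S$. In this subsection $T$ is the stabilizer of $x_0$. If $d_v=1$, let $Y_v$ be the Bruhat--Tits tree of $G_v$, and let $A_v$ be the axis of $T_v$. Otherwise let $Y_v=G_v/J_v$ for a compact open subgroup $J_v\supset T_v$, and let $A_v$ be the base point. The flat $A=\prod A_v\subset Y_S$ has dimension $a-r$.

Choose open subgroups $Z_v$ of the local units with $-1\notin Z_v$. The map $(u,\gamma)\mapsto u\,\gamma x_0$ identifies $Z_S\times G_S/T_S$ with the open and closed set
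\[
\Omega=\{x\in V_S:x^2/d_0\in Z_S^2\}.
\]

\begin{lemma}\label{lem:S}
There are a coefficient system $M_S$ on $Y_S$, spanned by characteristic functions of compact open subsets of $\Omega$, and a class $\kappa_S\in\HH_{-r}(G_S;Y_S,M_S)$ with the following property. For $x=u\,\gamma x_0\in\Omega$, evaluation at $x$ is supported on $\gamma A$, and
\[
\kappa_S(x)=\pm\lambda_1\cup\dots\cup\lambda_a\cup[\gamma A],
\]
where the $\lambda_i$ are transported to $\gamma T_S\gamma^{-1}$.
\end{lemma}

\begin{proof}
Let $T'\subset T_S$ be the common kernel of the $\lambda_i$, and put $\Delta=T_S/T'$. For a cell $\nu$, the set
\[
\Omega_\nu=\{\gamma T'\in G_S/T':\nu\subset\gamma A\}
\]
is compact and open, since $T'$ has finitely many orbits on the cells of $A$.

Choose equivariantly compact open subgroups $U_\nu$ that fix $\nu$ pointwise and satisfy $U_{\nu'}\subset U_\nu$ for faces $\nu'$. On a tree, take a deep principal congruence subgroup at each vertex, and at an edge the group generated by those at its ends. On $G_v/J_v$, take the conjugates of a small open normal subgroup of $J_v$. We make these groups so small that $U_\nu\cap T_S\subset T'$ for all $\nu\subset A$. Then $\Delta$ acts freely on each finite set $U_\nu\backslash\Omega_\nu$.

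Let $\widetilde M_\nu$ be the space of functions on this set, extended by zero to $G_S/T'$. Put $M_\nu=\widetilde M_\nu^\Delta$, and regard its elements as $Z_S$-invariant functions on $\Omega$. By freeness the groups $C_j(Y_S,\widetilde M)$ are $\Delta$-acyclic. Inflation therefore gives an isomorphism
\[
\HH_j(G_S;Y_S,M_S)\cong\HH_j(G_S\times\Delta;Y_S,\widetilde M).
\]
The rule $\gamma T'\mapsto\gamma[A]$ is a $(G_S\times\Delta)$-invariant cycle in $C_{a-r}(Y_S,\widetilde M)$. Define $\kappa_S$ as its cup product with $\lambda_1\cup\dots\cup\lambda_a\in H^a(\Delta,k)$.

Under inflation, evaluation at $x$ becomes evaluation at $\gamma T'$. The stabilizer of this point in $G_S\times\Delta$ is the graph of the projection $\gamma T_S\gamma^{-1}\to\Delta$. Restricting to this graph gives the formula.
\end{proof}

For $v\notin S$, a vertex $y$ of the tree is a maximal order of $B_v$. Its trace zero part $L_y$ is self-dual for $Q$. Except at the auxiliary primes below, let $Y_v$ be the discrete set of vertices, put $M_y=k\one_{L_y}$, and let $\kappa_v$ be the invariant $0$-chain $y\mapsto\one_{L_y}$.

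The group $G_S$ is transitive on the vertices of $Y_S$ and commutes with $\omega$. So one group $\Gamma(N)$ fixes all products of the characteristic functions in Lemma~\ref{lem:S} with $\prod_{v\notin S}\one_{L_{y_v}}$. We take $N$ divisible by $4\ell$ and by the rational primes below $S$. \emph{This fixes the constant $C$ of Proposition~\ref{prop:sturm} before any auxiliary prime is chosen.}

\subsection{The auxiliary primes}\label{ss:aux}
Call a prime of $F$ \emph{auxiliary} if its norm is a rational prime $p\nmid N$ with $p\equiv1\pmod\ell$. For an edge $e=\{y,y'\}$ of its tree, put $L_e=L_y\cap L_{y'}$. This lattice has index $p$ in $L_y$, and its dual is $L_e^\vee=L_y+L_{y'}$. For $x\in L_e^\vee$, the valuation of $x^2$ is at least $-1$.

Let $M_e$ be the space of functions on $L_e^\vee/L_e$. The Weil representation acts on it through $\SL_2(\FF_p)$. Upper triangular matrices fix $\one_{L_e}$. Any other element sends it to $p^{-1}\psi_p(tQ(x))\one_{L_e^\vee}$ for some $t\in\ZZ$, where $\psi_p$ is the standard character of $\QQ_p/\ZZ_p$. For the Weyl element $t=0$.

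We use an auxiliary prime $\pf$, of norm $p$, that is inert in $F(\sqrt{d_0})$. Let $Y_\pf$ be the discrete set of edges, with coefficients $M_e$, and let $\kappa_\pf$ be the invariant $0$-chain
\[
e\longmapsto\varphi_e=\one_{L_e}-p^{-1}\one_{L_e^\vee}.
\]
The formulas above show that, for a proportion $(p-1)/(p+1)$ of the $\sigma\in\SL_2(\FF_p)$,
\begin{equation}\label{eq:p}
(\sigma\varphi_e)(x)=0\qquad\text{whenever }\ord_\pf(x^2)\ge0 .
\end{equation}

We sometimes use a second auxiliary prime $\qf$, of norm $q\ne p$. There $Y_\qf$ is the whole tree, and the coefficient system $M_\qf$ consists of the spaces $M_e$ and $M_y=\sum_{e\ni y}M_e$. Evaluation at $x$ is supported on the subtree $\{y:qx\in L_y\}$. If nonempty, this subtree is finite when $F_\qf[x]$ is a field, and is a bounded neighbourhood of the axis $A_{x,\qf}$ when $F_\qf[x]$ is split. In the split case, \eqref{eq:flat} shows that every $\kappa\in\HH_0(G_\qf;Y_\qf,M_\qf)$ satisfies
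\begin{equation}\label{eq:q}
\kappa(x)=\lambda_\qf\cup[A_{x,\qf}]\qquad\text{for some }\lambda_\qf\in\Hom(T_\qf,k),
\end{equation}
where $T_\qf$ is the stabilizer of $x$.

\begin{lemma}\label{lem:q}
There is a class $\kappa_\qf\in\HH_0(G_\qf;Y_\qf,M_\qf)$, defined over $\FF_\ell$, for which $\lambda_\qf$ is ramified whenever $x^2$ is the square of a unit of $F_\qf$.
\end{lemma}

\begin{proof}
Fix an edge $e=\{y,y'\}$ and a surjection $\log:\FF_q^\times\to\FF_\ell$. The Iwahori group $I=G_y\cap G_{y'}$ acts on $L_y/L_e\cong\FF_q$ by a character $\alpha$. Put $\beta=\log\circ\,\alpha$. An element reversing $e$ negates $\beta$ and fixes $\one_{L_e}$. By Shapiro's lemma, $\beta\one_{L_e}\in H^1(I,M_e)$ therefore defines a class in $H^1(G_\qf,C_1)$. In the exact sequence
\[
\HH_0(G_\qf;Y_\qf,M_\qf)\to H^1(G_\qf,C_1)\to H^1(G_\qf,C_0)=H^1(G_y,M_y),
\]
its image on the right is the corestriction of $\beta\one_{L_e}$ from $I$ to $G_y$.

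Now $\beta(\one_{L_e}-\one_{L_y})$ is the coboundary of the function $\log$ on $(L_y/L_e)\smallsetminus0$, extended by zero. So the corestriction equals $\operatorname{cor}(\beta)\one_{L_y}$. This vanishes because $\Hom(\PGL_2(\ZZ_q),\FF_\ell)=0$. Let $\kappa_\qf$ be a preimage of our class.

Let $x^2$ be the square of a unit. After conjugation we may assume that $e$ lies on the axis of $x$. Then $x\in L_e$, $T_\qf^0\subset I$, and $\alpha(T_\qf^0)=\FF_q^\times$. Taking the coefficient of $e$ in \eqref{eq:q} gives $\lambda_\qf=\pm\beta\ne0$ on $T_\qf^0$.
\end{proof}

\subsection{The coefficients}
Let $\mf$ be $\pf$ or $\pf\qf$, and let $m$ be its norm. A \emph{$\qf$-modification} of $\cD$ is a datum obtained by adding $\qf$ to $S$, with $d_\qf=1$ and with $\cL_\qf$ any line other than the unramified one. It is again balanced.

\begin{proposition}\label{prop:coeff}
There is a class $c\in H_r(\Pi,\cS)$ such that
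\[
\Theta(\sigma c)=\sum_\xi a_\sigma(\xi)\,\bq^{\Tr\xi}\qquad(\sigma\in\SL_2(\ZZ/m)),
\]
where $\xi$ runs over the totally positive elements of $\mf^{-1}$ for which $d=d_0\xi$ has type $\cD$. The coefficients have the following properties.
\begin{enumerate}
\item Suppose that $\mf=\pf$, or that $\qf$ does not split in $F(\sqrt d)$. If $\Sel_\cD(d)\ne0$, then $a_\sigma(\xi)=0$.
\item Suppose that $\mf=\pf\qf$ and that $\qf$ splits in $F(\sqrt d)$. If a nonzero element of $\Sel_\cD(d)$ is trivial at $\qf$, then $a_\sigma(\xi)=0$.
\item For at least half of all $\sigma$, we have $a_\sigma(\xi)=0$ unless $\ord_\pf\xi=-1$.
\item We have $a_1(1)\ne0$ if $\mf=\pf$ and $\Sel_\cD(d_0)=0$. The same holds if $\mf=\pf\qf$, the prime $\qf$ splits in $F(\sqrt{d_0})$, and $\Sel_{\cD'}(d_0)=0$ for every $\qf$-modification $\cD'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Let $Y$ be the restricted product of the $Y_v$ over all finite places, with the tensor product $M$ of the coefficient systems. On $\cH$ we use locally finite singular chains whose simplices have diameter at most $1$. The exterior product of the fundamental class $[\cH]$, of $\kappa_S$, and of the $\kappa_v$ for $v\notin S$ lies in $\HH_r(\Pi;\cH\times Y,M)$.

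Since $B$ is a division algebra, $\Pi$ acts properly and cocompactly on $\cH\times Y$. The point stabilizers have order prime to $\ell$, so the chain groups are direct summands of coinduced modules. The stabilizers of cells of $Y$ have finite cohomological dimension over $k$. Hence the hypercohomology is computed by invariant chains, and our class is represented by an invariant cycle $\zeta$.

Take one term of $\zeta$ from each orbit and divide it by the order of its stabilizer. This gives a cycle in the $\Pi$-coinvariants of the complex of finite chains. That complex is projective over $k[\Pi]$, and the inclusions $M_y\subset\cS$ at the vertices of $Y$ map it to $C_*(\cH)\otimes\cS$. We obtain $c\in H_r(\Pi,\cS)$. The class $\sigma c$ arises in the same way from $\sigma\kappa_\pf$ and $\sigma\kappa_\qf$. Below, $\zeta$ and $\kappa_v$ refer to the translated classes.

\emph{Unfolding.} Let $a_\sigma(\xi)$ be the contribution to \eqref{eq:Theta} of the vectors with square $d=d_0\xi$. The supports of our functions give the stated range of $\xi$. Fix such a vector $x$, if there is one, and let $T$ be its stabilizer. By transitivity,
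\[
a_\sigma(\xi)=\sum_{(\delta,y)\bmod T^+}\frac{\zeta_{\delta,y}(x)\,\tau(s_x\circ\delta)}{\#\operatorname{Stab}_{T^+}(\delta,y)} .
\]
This is the degree modulo $T^+$ of the invariant $0$-cycle $s_x^*\tau\cap\zeta(x)$.

The cap product is an equivariant chain map into the chains on the closed $1$-neighbourhood of $A_{x,\infty}$, and it sends $[\cH]$ to $\pm[A_{x,\infty}]$. The product of this neighbourhood with the support of evaluation at $x$ is cocompact under $T^+$, because $T(F)\backslash T(\bA)$ is compact. The degree therefore depends only on the class in $\HH_0$ of this product. That class is
\[
\pm[A_{x,\infty}]\times\kappa_S(x)\times\prod_{v\notin S}\kappa_v(x).
\]

\emph{Evaluation.} If $\qf$ is present and splits in $F(x)$, put $S'=S\cup\{\qf\}$ and append the character $\lambda_\qf$ of \eqref{eq:q} to the $\lambda_i$. Otherwise put $S'=S$. If $\qf$ is present and does not split, collapse its finite subtree to a point; this preserves degrees.

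In all cases our class is now $\pm(\bigcup_i\lambda_i)\cup[A_x]$ times an invariant function on a discrete set. Here $A_x$ is a flat on which $\cE_{S'}$ acts properly and cocompactly by translations. Let $(u_j)$ be a basis of $\cE_{S'}$ modulo torsion. By the formula for cup products on a real torus, the degree of $(\bigcup_i\lambda_i)\cup[A_x]$ modulo $\cE_{S'}$ is $\pm\det(\lambda_i(u_j))/\#\cE_{S',\mathrm{tors}}$.

Let $y$ be a point of the discrete set, with stabilizers $T^0_y$ in $T(\bA^{S'})$ and $\cE_y$ in $T^+$. Passing from $\cE_{S'}$ to $\cE_y$ multiplies the degree by $[\cE_{S'}:\cE_y]$. The $T(\bA^{S'})$-orbit of $y$ consists of $h_{S'}[T^0:T_y^0]/[\cE_{S'}:\cE_y]$ orbits of $T^+$, where now $T^0=\prod_{v\notin S'}T_v^0$. Hence
\begin{equation}\label{eq:coeff}
a_\sigma(\xi)=\pm\frac{h_{S'}\det(\lambda_i(u_j))}{\#\cE_{S',\mathrm{tors}}}\prod_{v\notin S'}w_v,
\qquad
w_v=\sum_{y\bmod T_v}[T_v^0:T_{v,y}]\,\kappa_v(x)(y).
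\end{equation}

Part (a) follows from \eqref{eq:coeff} and Lemma~\ref{lem:reg}. In (b), if the given Selmer class is trivial at all places of $S$, then $\ell\mid h_{S'}$. If not, it gives a nontrivial combination of $\lambda_1,\dots,\lambda_a$ vanishing on $\cE_{S'}$, so the determinant is zero. Part (c) follows from \eqref{eq:p}.

For (d), take $x=x_0$. At a place $v\notin S$ with $v\nmid\mf$, the vertices with $x_0\in L_y$ form the axis or the fixed point of $T_v$, so $w_v=1$. At the inert prime $\pf$, the vector $x_0$ lies in exactly one $L_y$. It lies in no $L_e$, and it lies in $L_e^\vee$ exactly for the $p+1$ edges at $y$. Thus $w_\pf=-(p+1)/p=-2$ in $k$. Now apply Lemmas~\ref{lem:reg} and~\ref{lem:q}.
\end{proof}

\begin{corollary}\label{cor:step}
If $a_1(1)\ne0$, then $a_\sigma(\xi)\ne0$ for some $\sigma$ and some $\xi$ with $\ord_\pf\xi=-1$ and $\Tr\xi\le2C$.
\end{corollary}

\begin{proof}
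Let $\xi\in\mf^{-1}$ be totally positive of trace $g$. The primes dividing $\mf$ are unramified, of degree one, and of distinct norms. A pole of $\xi$ would therefore give a pole of $\Tr\xi$, so $\xi$ is integral. As in \cite[Remark~4.2]{BH}, the inequality of the arithmetic and geometric means forces $\xi=1$.

Thus the coefficient of $\bq^g$ in $\Theta(c)$ is $a_1(1)\ne0$. By Proposition~\ref{prop:sturm}, one of the $\sigma$ in Proposition~\ref{prop:coeff}(c) has $\ord\Theta(\sigma c)\le2C$.
\end{proof}

\subsection{Non-vanishing}
The next lemma is a standard application of Chebotarev's theorem; compare \cite[\S3.6]{MR}.

\begin{lemma}\label{lem:cheb}
Let $\cD$ be balanced, and let $d_0,\dots,d_n$ be distinct classes of type $\cD$ with nonzero Selmer groups. There are infinitely many primes $\qf$ of degree one and norm $\equiv1\pmod\ell$, split in every $F(\sqrt{d_i})$, such that:
\begin{enumerate}
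\item $\dim\Sel_{\cD'}(d_0)=\dim\Sel_\cD(d_0)-1$ for every $\qf$-modification $\cD'$;
\item for each $i\ge1$, some nonzero element of $\Sel_\cD(d_i)$ is trivial at $\qf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose nonzero $\psi_i\in\Sel_\cD(d_i)$. By \eqref{eq:GW} there is also a nonzero $\psi^*\in\Sel_\cD^*(d_0)$. The field $L=F(\zeta_\ell,\sqrt{d_0},\dots,\sqrt{d_n})$ has degree prime to $\ell$ over $F$. So these classes restrict to nonzero homomorphisms on $\Gal(\overline F/L)$.

The group $\Gal(L/F)$ acts on their targets by $\chi_{d_0},\dots,\chi_{d_n}$ and $\varepsilon\chi_{d_0}$. These characters are distinct, since the last differs from the others at every real place. Hence $(\psi_0,\dots,\psi_n,\psi^*)$ maps $\Gal(\overline F/L)$ onto $\FF_\ell^{n+2}$. Take $\qf\notin S$ of degree one, split in $L$, with a Frobenius element mapping to $(1,0,\dots,0,1)$. This gives (b).

Let $\psi\in\Sel_{\cD'}(d_0)$. By reciprocity $\psi_\qf$ is orthogonal to $\psi^*_\qf$, which spans the unramified line. So $\psi_\qf$ is unramified. It also lies in $\cL_\qf$, and is therefore zero. Thus $\Sel_{\cD'}(d_0)$ is the kernel of localization at $\qf$ on $\Sel_\cD(d_0)$. This kernel has codimension one because $\psi_{0,\qf}\ne0$.
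\end{proof}

\begin{proposition}\label{prop:exist}
For every balanced $\cD$ there is a class $d$ of type $\cD$ with $\Sel_\cD(d)=0$.
\end{proposition}

\begin{proof}
Suppose not. Among all counterexamples $\cD$ and all $d_0$ of type $\cD$, choose a pair with $s=\dim\Sel_\cD(d_0)$ minimal. Lemma~\ref{lem:cheb} gives a modification $\cD'$ with $\dim\Sel_{\cD'}(d_0)=s-1$. By minimality $\cD'$ is not a counterexample, so $\Sel_{\cD'}(d)=0$ for some $d$. Then $\Sel_\cD(d)$ injects into the unramified line at the added prime. Hence $s=1$.

Enlarging $S$ leaves $\cD$ a counterexample, so we may apply the constructions of \S\S\ref{ss:quat}--\ref{ss:aux} to $(\cD,d_0)$. Fix $N$, $C$ and $\pf$. There are finitely many totally positive $\xi\in\pf^{-1}$ with $\ord_\pf\xi=-1$ and $\Tr\xi\le2C$. Let $d_1,\dots,d_n$ be the distinct classes of type $\cD$ among the corresponding $d_0\xi$. They differ from $d_0$, being ramified at $\pf$, and their Selmer groups are nonzero by assumption.

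Now choose $\qf\nmid Np$ by Lemma~\ref{lem:cheb}, and take $\mf=\pf\qf$. Proposition~\ref{prop:coeff}(d) gives $a_1(1)\ne0$. By Corollary~\ref{cor:step}, we have $a_\sigma(\xi)\ne0$ for some $\sigma$ and some $\xi$ with $\ord_\pf\xi=-1$ and $\Tr\xi\le2C$.

If $\ord_\qf\xi=-1$, then $\qf$ ramifies in $F(\sqrt{d_0\xi})$, which contradicts Proposition~\ref{prop:coeff}(a). Otherwise $\xi\in\pf^{-1}$, so $d_0\xi$ represents one of $d_1,\dots,d_n$. This contradicts Proposition~\ref{prop:coeff}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose first that $\iota(\cD)=0$. Enlarge $S$ to make $\cD$ balanced, and choose $d_0$ with $\Sel_\cD(d_0)=0$ by Proposition~\ref{prop:exist}. The auxiliary primes $\pf$ inert in $F(\sqrt{d_0})$ have positive density, since $\sqrt{d_0}\notin F(\zeta_\ell)$.

For each such $\pf$, apply Proposition~\ref{prop:coeff} and Corollary~\ref{cor:step} with $\mf=\pf$. We obtain $d=d_0\xi$ of type $\cD$, ramified at $\pf$, with $\Sel_\cD(d)=0$. The integral ideal $\xi\pf$ has norm at most $(2C/g)^gp$. Outside $S$, the discriminant of $F(\sqrt d)/F$ divides $\xi\pf^2$. Hence $\Norm(d)\le C'p^2$, with $C'$ independent of $\pf$.

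There are $\gg\sqrt X/\log X$ such primes with $\frac12\sqrt{X/C'}<p<\sqrt{X/C'}$. For large $X$, a class with $\Norm(d)<X$ is ramified at no more than two of them. This settles index zero.

If $\iota=\iota(\cD)>0$, shrink the spaces $\cL_v$ by total codimension $\iota$. When the resulting Selmer group vanishes we have $\dim\Sel_\cD(d)\le\iota$, and \eqref{eq:GW} gives equality. If $\iota<0$, add $-\iota$ places of norm $\equiv1\pmod\ell$, with $d_v=1$ and $\cL_v=H^1(F_v,\FF_\ell)$. This brings the index to zero and can only enlarge the Selmer groups.
\end{proof}

\section{Elliptic curves}\label{sec:ec}

\subsection{Background}
Let $E$, $P$ and $\phi$ be as in the introduction. The kernel of $\phi_d$ is $\chi_d$, and that of its dual $\hat\phi_d$ is $\varepsilon\chi_d$. Let $\cL_v(d)\subset H^1(F_v,\chi_d)$ be the image of the local Kummer map for $\phi_d$. Then
\[
t_v(d)=\dim\cL_v(d)-h^0(F_v,\chi_d)\ge-1 .
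\]
By Tate duality, the annihilator of $\cL_v(d)$ is the Kummer image for $\hat\phi_d$.

At a real place, $t_v(d)$ is $-1$ for $d>0$ and $0$ for $d<0$. At a finite place, put $g_v=[F_v:\QQ_\ell]$ if $v\mid\ell$ and $g_v=0$ otherwise. The local Euler characteristic formula reads
\begin{equation}\label{eq:euler}
\dim H^1(F_v,\chi_d)=g_v+h^0(F_v,\chi_d)+h^0(F_v,\varepsilon\chi_d).
\end{equation}
Suppose that $v\nmid\ell$ and that $E$ has good reduction at $v$. Then $\cL_v(d)$ is the unramified subspace and $t_v(d)=0$. For unramified $\chi_d$ this is standard, and for ramified $\chi_d$ the whole group $H^1(F_v,\chi_d)$ vanishes.

\subsection{The local Selmer ratios}

\begin{lemma}\label{lem:local}
Let $v$ be a finite place.
\begin{enumerate}
\item There is a $d\in F_v^\times$ with $0\le t_v(d)\le g_v$.
\item If $\ell\ge5$ and $t_v$ takes the value $-1$, then it also takes the value $0$.
\item Suppose that $\ord_v(j_E)<0$. If $P\notin\mu_\ell$ in the Tate parametrisation, then $\cL_v(d)=0$ for all $d$. If $P\in\mu_\ell$, then $\cL_v(d)=H^1(F_v,\chi_d)$ for all $d$.
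\item Suppose that $\ell\ge5$, that $v\mid\ell$, and that $P$ is outside the kernel of reduction. Then $t_v(d)=0$ for every nonsquare $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are at least four square classes, so we can choose $\chi_d\ne1,\varepsilon$. Now use \eqref{eq:euler}.

(b) By \cite[Lemma~3.8]{Schaefer},
\[
\ell^{t_v(d)}=|\phi_d'(0)|_v^{-1}\,c_v(E'^d)/c_v(E^d).
\]
Here $c_v$ is the Tamagawa number and $\phi_d'(0)$ is the leading coefficient on the formal groups of minimal models, so $|\phi_d'(0)|_v\le1$. If $t_v(d)=-1$, then $\ell\mid c_v(E^d)$, and $E^d$ has split multiplicative reduction. The ratio of Tamagawa numbers is then $\ell^{\pm1}$, which forces $|\phi_d'(0)|_v=1$. An unramified quadratic twist preserves this absolute value and makes both Tamagawa numbers at most $2$. For that twist $t_v=0$.

(c) Over an extension $L/F_v$ of degree dividing $4$, the curve $E^d$ becomes the Tate curve of $E$. If $P\notin\mu_\ell$, then $\phi_d$ is induced by the identity of $L^\times$, and so is surjective on $L$-points. Restriction to $L$ is injective on $H^1$, so $\cL_v(d)=0$. If $P\in\mu_\ell$, apply the same argument to $\hat\phi_d$ and use duality.

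(d) If $\ord_v(j_E)<0$, the hypothesis says that $P\notin\mu_\ell$, and (c) applies. Otherwise $E$ has good reduction over an extension $L\ni\sqrt d$ of degree prime to $\ell$, and the hypothesis says that $P$ has nonzero reduction. Then $\phi_d$ is \'etale over the integers of $L$. The classes in $\cL_v(d)$ are thus unramified over $L$, and hence over $F_v$. For $\chi_d\ne1$ the unramified subspace is zero.
\end{proof}

\section{Main Theorem}\label{sec:main}

\subsection{Statement}
Theorems~\ref{thm:A} and~\ref{thm:B} are consequences of the following statement, in which the local behaviour of $d$ is prescribed.

\begin{theorem}\label{thm:main}
Let $F$ be totally real, let $\ell$ be an odd prime, and let $E/F$ be an elliptic curve with an $F$-rational point of order $\ell$. Let $S$ be a finite set of places containing those above $2\ell\infty$ and those of bad reduction. Fix square classes $d_v$ for $v\in S$, and suppose that
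\[
t=\sum_{v\in S}t_v(d_v)\ge0 .
\]
Then every $d$ with these localizations and with $\chi_d\ne1,\varepsilon$ satisfies $\dim\Sel_\ell(E^d,F)\ge t$. Equality holds for an abundant set of such $d$.
\end{theorem}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The spaces $\cL_v(d_v)$ define a datum $\cD$ of index $t$. By Section~\ref{sec:ec}, the groups $\Sel_\cD(d)$ and $\Sel_\cD^*(d)$ are the Selmer groups of $\phi_d$ and $\hat\phi_d$. Since $\chi_d\ne\varepsilon$, there is an exact sequence
\[
0\to\Sel_\cD(d)\to\Sel_\ell(E^d,F)\to\Sel_\cD^*(d).
\]
The inequality follows from \eqref{eq:GW}. By Theorem~\ref{thm:char}, we have $\dim\Sel_\cD(d)=t$ for an abundant set of $d$. For these $d$, \eqref{eq:GW} gives $\Sel_\cD^*(d)=0$, and so equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
At each finite $v\in S$, choose $d_v$ by Lemma~\ref{lem:local}(a). The sum $r$ of these $t_v(d_v)$ satisfies $0\le r\le\sum_v g_v=g$. Take $d_v$ positive at exactly $r$ of the $g$ real places. Then $t=0$, and Theorem~\ref{thm:main} applies.
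\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For totally negative $d$ the real places contribute nothing, so $\sum_vt_v(d)\ge\rho(E,P)$. Theorem~\ref{thm:main} then gives the lower bound.

For equality, choose $d_v$ minimizing $t_v$ at each finite $v\in S$. If $\rho(E,P)<0$, then at least $-\rho(E,P)$ of these minima equal $-1$. Use Lemma~\ref{lem:local}(b) to change exactly $-\rho(E,P)$ of them to $0$. In either case $t=\max\{0,\rho(E,P)\}$, and Theorem~\ref{thm:main} applies.

The last assertion follows from Lemma~\ref{lem:local}(a) for $v\nmid\ell$ and from Lemma~\ref{lem:local}(d) for $v\mid\ell$.
\end{proof}

\section{Example}\label{sec:ex}

Let $F$, $E$ and $P$ be as in Example~\ref{ex:intro}, with $b=-n\eta^{55}$ for a positive integer $n\equiv1\pmod{125}$. The equation is Tate's normal form for a point of order $5$, and
\[
\Delta=b^5(b^2-11b-1),\qquad c_4=(b^2-11b-1)(b^2-b-1)+5b^2 .
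\]

\emph{The place $\sqrt5$.} We have $b^2-11b-1=(b-\eta^5)(b+\eta^{-5})$ and $-\eta^{10}=1-5\sqrt5\,\eta^5$. Taking fifth powers in the second identity gives $\ord(b-\eta^5)=5$, and then $\ord(b+\eta^{-5})=3$. Hence $\ord\Delta=8$, $\ord c_4=2$, and $\ord j_E=-2$.

As $5\nmid\ord j_E$, the Tate parameter is not a fifth power in any quadratic extension. So $P\in\mu_5$, and $P$ lies in the kernel of reduction. Lemma~\ref{lem:local}(c) and \eqref{eq:euler} give $\min t_v=2$.

\emph{The places dividing $n$.} The reduction is $y^2+xy=x^3$, and $P$ reduces to the node. So $P\notin\mu_5$, and $\min t_v=-1$.

\emph{The other bad places.} Here $b$ and $c_4$ are units. The reduction is multiplicative and $P$ reduces to a smooth point. So $P\in\mu_5$, and $\min t_v=0$.

Altogether, $\rho(E,P)=2-\#\{v:v\mid n\}$. This is $2$ for $n=1$. It is $0$ for $n=251$, which is a prime split in $F$. Example~\ref{ex:intro} now follows from Theorem~\ref{thm:B}.

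\end{document}
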